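\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand\op{\operatorname}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Transfer of invariants between dual groups]{Transfer of tensor invariants between Langlands dual groups: counterexamples and the symplectic anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As a generalization of the PRV theorem, Belkale and Kiers asked when an embedding $H\subseteq G$ of reductive groups carries tensor invariants of the dual group $H^\vee$ to tensor invariants of $G^\vee$. They proposed a sufficient condition on the centers. We disprove their proposal in types $B$, $C$ and $F_4$; it fails even when $H$ and $G$ are both simple of adjoint type. For $G=Sp(V)$ we identify a different obstruction, the mod $2$ anomaly of $V$, and prove that invariants transfer whenever it vanishes. We answer the question completely for the groups $SL(V)$, $SO(V)$, $Sp(V)$ when at least one third of the weights of $H$ on $V$ are zero.
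\end{abstract}
\maketitle

\section{Introduction}

We show that the criterion proposed by Belkale and Kiers in \cite[Appendix]{Ki} for the transfer of tensor invariants is false, and we prove a replacement for it in the classical groups.

All groups are connected and reductive over $\C$ unless stated otherwise. Let $G^\vee$ be the Langlands dual of $G$. For a coweight $\lambda$ of a maximal torus $T_G$, not necessarily dominant, let $V_G(\lambda)$ be the irreducible $G^\vee$-module with extremal weight $\lambda$. Set
$$
m_G(\lambda_1,\dots,\lambda_s)=\dim\big(V_G(\lambda_1)\otimes\cdots\otimes V_G(\lambda_s)\big)^{G^\vee}.
$$
Now let $H\subseteq G$, with $T_H\subseteq T_G$, so that coweights of $H$ are also coweights of $G$. We say that the pair $H\subseteq G$ \emph{has transfer} if
\begin{equation}\label{transfer}
m_H(\lambda_1,\dots,\lambda_s)\ne0\implies m_G(\lambda_1,\dots,\lambda_s)\neq 0
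\end{equation}
for all $s$ and all coweights $\lambda_i$ of $T_H$. In general no homomorphism between $H^\vee$ and $G^\vee$ accounts for such an implication. For $H=T_G$ and $s=3$ it is the conjecture of Parthasarathy, Ranga Rao and Varadarajan, proved by Kumar \cite{Ku} and Mathieu \cite{M}.

Belkale and Kiers asked which pairs have transfer. Besides tori, their positive examples include $H=PGL_2$ in any $G$, and the fixed subgroups of diagram automorphisms treated by Hong and Shen \cite{HS}. Their one negative example is a root subgroup $SL_2\subseteq SO_5$. On this evidence they suggested that the \emph{center condition}
\begin{equation}\label{center}
Z([H,H])\subseteq Z(G)
\end{equation}
might be sufficient. In particular, every subgroup of adjoint type would have transfer. Our first theorem is

\begin{theorem}[The center condition is not sufficient]\label{neg}
Each of the following pairs satisfies \eqref{center} and does not have transfer.
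\begin{enumerate}
\item[(B)] $H_0\times\Gm\subseteq SO_{2n+1}$, for a suitable embedding. Here $H_0$ is any adjoint semisimple group with a simple factor of rank at least $2$, and $n$ is any sufficiently large integer. For $H_0=SO_5$ one may take any $n\geq5$.
\item[(C)] $PSp_{2k}\subseteq PSp(V)$, where $k\ge5$ is odd and $V$ is the third fundamental representation of $Sp_{2k}$; also $Sp_{2k}\subseteq Sp(V)$.
\item[(F)] $G_2\times PGL_2\subseteq F_4$.
\end{enumerate}
\end{theorem}

Here is an explicit instance of (B). Take $H=SO_5\times\Gm\subseteq GL_5\subseteq SO_{11}$, so that $H^\vee=Sp_4\times\Gm$ and $G^\vee=Sp_{10}$. The triple $(2,0;-1)$, $(2,0;-1)$, $(3,1;2)$ has an $H^\vee$-invariant. The corresponding dominant weights of $Sp_{10}$ are
\begin{equation}\label{explicit}
(3,1,1,1,1),\qquad(3,1,1,1,1),\qquad(5,3,2,1,1),
\end{equation}
and they have none.

To state the positive results, let $G$ be $Sp(V)$ or $SO(V)$, of rank $n$. For a coweight $\lambda$ of $H$, write the eigenvalues of $\lambda$ on $V$ as $\pm\lambda'_1,\dots,\pm\lambda'_n$ (with one more $0$ if $\dim V$ is odd), where $\lambda'_1\ge\dots\ge\lambda'_n\ge0$. Let $|\lambda'|$ be the sum of the parts of the partition $\lambda'$, and $\ell(\lambda')$ the number of its nonzero parts. We call a symplectic representation $V$ of $H$ \emph{anomaly-free} if $|(\alpha^\vee)'|$ is even for every coroot $\alpha^\vee$ of $H$, and \emph{anomalous} otherwise. This parity is Witten's $SU(2)$ anomaly \cite{Wi}, which also appears in the construction of Coulomb branches of noncotangent type \cite{BDFRT}.

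\begin{theorem}\label{pos}
\leavevmode
\begin{enumerate}
\item If $V$ is anomaly-free, then $H\subseteq Sp(V)$ has transfer. This applies to every symplectic representation of $H$ if no root of $H$ is twice a character of $T_H$.
\item Let $G$ be $SL(V)$, $SO(V)$ or $Sp(V)$, and suppose that $\dim V^{T_H}\ge\frac13\dim V$. Then $H\subseteq G$ fails to have transfer if and only if $G=Sp(V)$ and $V$ is anomalous.
\end{enumerate}
\end{theorem}

A root is twice a character only when it is a long root of a direct factor $Sp_{2k}$, $k\geq1$. So by (1), every subgroup of $Sp(V)$ without such a direct factor has transfer, whatever its center. The hypothesis of (2) can always be reached by adding trivial summands to $V$, and we obtain

\begin{corollary}\label{stable}
Let $H$ act trivially on $\C^{k}$. Every pair $H\subseteq SO(V\oplus\C^k)$ has transfer once $2k\ge\dim V$. The pairs $H\subseteq Sp(V\oplus \C^{2k})$ have transfer for all $k\geq 0$ if and only if $V$ is anomaly-free.
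\end{corollary}

Theorem \ref{neg} rests on the observation that transfer passes from a pair to its Levi subgroups, while \eqref{center} does not. The examples are built so that a Levi pair contains the failure for $SL_2\subseteq SO_5$ found in \cite{Ki}, or a higher-rank version of it. That the geometry of $SO_5$ can miss tensor invariants in this way goes back to Kapovich, Leeb and Millson \cite{KLM}.

Theorem \ref{pos} uses the saturation theorem of Knutson and Tao \cite{KT} in type $A$, and the recent saturation theorem in type $D$ of the preprint \cite{O}. As Belkale and Kiers point out, saturation for $G^\vee$ implies transfer for every $H\subseteq G$. This disposes of $SL(V)$ and the even orthogonal groups. Saturation is false in types $B$ and $C$, and the factor-two theorems of \cite{BK,Sam,HS} give \eqref{transfer} only after dilation. We descend from type $D$ without dilating, in one case by Lusztig's positivity \cite{Lu} and in the other by the trace formula of \cite{HS}. Other generalizations of the PRV theorem, concerning branching rules, are in \cite{MPR}.

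We do not give a complete list of the pairs with transfer. In particular, we do not treat $G$ of type $E_6$, $E_7$ or $E_8$. There transfer would follow from the saturation conjecture of Kapovich and Millson \cite{KM}, which we do not prove.

\section{Transfer passes to Levi subgroups}

Write $Q_G^\vee$ for the coroot lattice of $G$. If $m_G(\lambda_1,\dots,\lambda_s)\neq0$, then $\sum\lambda_i\in Q_G^\vee$. If $H\subseteq G$, then $Q_H^\vee\subseteq Q_G^\vee$, because every homomorphism $SL_2\to G$ lifts to the simply connected cover of $[G,G]$.

\begin{lemma}\label{three}
If \eqref{transfer} holds for $s=3$, it holds for all $s$.
\end{lemma}

\begin{proof}
For $s<3$, add zero coweights. Let $s>3$ and $m_H(\lambda_1,\dots,\lambda_s)\ne0$. Since $V_H(-\eta)=V_H(\eta)^*$, there is a coweight $\eta$ with
$$
m_H(\lambda_1,\lambda_2,\eta)\ne0,\qquad m_H(-\eta,\lambda_3,\dots,\lambda_s)\ne0.
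$$
By induction both statements hold for $G$. Hence $V_G(-\eta)$ is a summand of $V_G(\lambda_1)\otimes V_G(\lambda_2)$, and $m_G(\lambda_1,\dots,\lambda_s)\neq0$.
\end{proof}

The next lemma is the simplest of the standard reduction rules on faces of the tensor cone; see \cite{Ro} for the general case.

\begin{lemma}\label{levi}
Let $\xi$ be a coweight of $G$ with centralizer $L=Z_G(\xi)$. If $\lambda+\mu+\nu\in Q_L^\vee$, then for all large $N$,
$$
m_G(\lambda+N\xi,\ \mu+N\xi,\ \nu-2N\xi)=m_L(\lambda,\mu,\nu).
$$
\end{lemma}

\begin{proof}
Choose positive roots so that $\xi$ is dominant. The Weyl group of $L$ fixes $\xi$ and preserves cosets of $Q_L^\vee$, so we may assume that $\lambda,\mu,-\nu$ are dominant for $L$. For large $N$, the coweights
$$
a=\lambda+N\xi,\qquad b=\mu+N\xi,\qquad c=-\nu+2N\xi
$$
are dominant for $G$. The left side of the formula is then the dimension of the space of $G^\vee$-highest vectors of weight $c$ in $V_G(a)\otimes V_G(b)$.

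The sum of the weight spaces of $V_G(a)$ with weights in $a+Q_L^\vee$ is the $L^\vee$-module $V_L(a)$, and likewise for $b$. As $a+b-c\in Q_L^\vee$, every vector of weight $c$ lies in $V_L(a)\otimes V_L(b)$. The raising operators for the simple roots outside $L^\vee$ kill this subspace. So the $G^\vee$-highest vectors of weight $c$ are exactly the $L^\vee$-highest vectors of weight $c$ in $V_L(a)\otimes V_L(b)$. Finally, $\xi$ is a character of $L^\vee$, and the three twists by its powers cancel.
\end{proof}

\begin{proposition}\label{heredity}
If $H\subseteq G$ has transfer, then so does $Z_H(\xi)\subseteq Z_G(\xi)$, for every coweight $\xi$ of $H$.
\end{proposition}

\begin{proof}
Put $K=Z_H(\xi)$ and $L=Z_G(\xi)$, and suppose $m_K(\lambda,\mu,\nu)\ne0$. Then $\lambda+\mu+\nu\in Q_K^\vee\subseteq Q_L^\vee$, so Lemma \ref{levi} applies in both $H$ and $G$. For large $N$, the triple $(\lambda+N\xi,\mu+N\xi,\nu-2N\xi)$ has $m_H\neq0$. It therefore has $m_G\ne0$, which gives $m_L(\lambda,\mu,\nu)\ne0$. Now apply Lemma \ref{three}.
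\end{proof}

We will use this in the following form.

\begin{corollary}\label{test}
Suppose that the only roots of $H$ vanishing on $\xi$ are $\pm\alpha$. Then for large $N$,
\begin{equation}\label{triple}
m_H(\alpha^\vee+N\xi,\ \alpha^\vee+N\xi,\ \alpha^\vee-2N\xi)=1.
\end{equation}
If moreover $m_{Z_G(\xi)}(\alpha^\vee,\alpha^\vee,\alpha^\vee)=0$, then $H\subseteq G$ does not have transfer.
\end{corollary}

\begin{proof}
The module $V_{Z_H(\xi)}(\alpha^\vee)$ is the adjoint representation $\mathfrak{sl}_2$, whose third tensor power has a one-dimensional space of invariants. Apply Lemma \ref{levi} and Proposition \ref{heredity}.
\end{proof}

\section{The center condition is not sufficient}\label{counter}

All of our vanishing statements come from classical invariant theory. For a partition $\pi$ with $\ell(\pi)<r/2$, let $[\pi]_r$ be the representation of the full orthogonal group $O_r$ on traceless tensors of shape $\pi$. It is irreducible under $SO_r$, with highest weight $\pi$. Thus $V_{Sp_{2n}}(\lambda)=[\lambda']_{2n+1}$.

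\begin{lemma}\label{fft}
Let $\pi_1,\pi_2,\pi_3$ be such partitions, with $\ell(\pi_1)+\ell(\pi_2)+\ell(\pi_3)<r$. Then every $SO_r$-invariant in $[\pi_1]_r\otimes[\pi_2]_r\otimes[\pi_3]_r$ is $O_r$-invariant. In particular, there is no nonzero invariant if $|\pi_1|+|\pi_2|+|\pi_3|$ is odd.
\end{lemma}

\begin{proof}
By the Cauchy formula, $[\pi]_r$ embeds $O_r$-equivariantly in the polynomials of degree $|\pi|$ in $\ell(\pi)$ vectors of $\C^r$. So the tensor product embeds in the polynomials of degree $\sum|\pi_i|$ in fewer than $r$ vectors. By the first fundamental theorem \cite{We}, the $SO_r$-invariant polynomials are generated by inner products and by determinants of $r$ distinct vectors. With fewer than $r$ vectors only inner products occur. These are $O_r$-invariant and have even degree.
\end{proof}

Taking $\pi_i=(1^m)$ and $r=2n+1$ with $n=m+z$, we find
\begin{equation}\label{basic}
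m_{Sp_{2n}}(\omega,\omega,\omega)=0\quad\text{for }\omega=(1^m,0^z),\quad\text{if $m$ is odd and }m\le2z.
\end{equation}
The case $m=z=1$ says that the five-dimensional representation of $\mathfrak{so}_5\simeq\mathfrak{sp}_4$ has no trilinear invariant. Its highest weight is a short root, so
\begin{equation}\label{btwo}
m_L(\alpha^\vee,\alpha^\vee,\alpha^\vee)=0\quad\text{if $L$ has root system $B_2$ and $\alpha$ is a long root of $L$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{neg}]
In each case we produce $\xi$ and $\alpha$ as in Corollary \ref{test}. If $G$ is $SO(V)$ or $Sp(V)$, and $V_j$ is the $j$-eigenspace of $\xi$, then $Z_G(\xi)$ is the product of $\prod_{j>0}GL(V_j)$ with $SO(V_0)$ or $Sp(V_0)$. Multiplicities are multiplicative over direct products, so it is enough to obtain zero in the last factor.

\medskip
{\bf Case (B)} Choose a long simple root $\alpha$ in a simple factor of $H_0$ of rank at least $2$. Let $\beta$ be a simple root adjacent to it, so that $\langle\beta,\alpha^\vee\rangle=-1$. Let $\eta_0$ be an element of the root lattice that vanishes on $\alpha^\vee$ and is positive on all other simple coroots. For large $M$, the weight $\eta=M\eta_0-\beta$ is regular dominant, lies in the root lattice, and satisfies $\langle\eta,\alpha^\vee\rangle=1$.

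Let $U$ be the irreducible $H_0$-module of highest weight $\eta$. It is faithful, and only the identity of $H_0$ acts on it by a scalar. For any $n\ge\dim U$, put
$$
E=U\oplus\C^{\,n-\dim U},\qquad V=E\oplus E^*\oplus\C,
$$
where $H_0$ acts trivially on the added summands and $\Gm$ acts on $E$ by scalars. This gives embeddings
$$
H=H_0\times\Gm\subseteq GL(E)\subseteq SO(V).
$$
Condition \eqref{center} holds because $H_0$ has trivial center.

Let $\xi_0$ be a coweight of $H_0$ that vanishes on $\alpha$ and is positive on the other simple roots. Its largest eigenvalue on $U$ is $c=\langle\eta,\xi_0\rangle>0$. The corresponding eigenspace is the irreducible $Z_{H_0}(\xi_0)$-module of highest weight $\eta$. It has dimension two, and $\alpha^\vee$ acts on it with eigenvalues $\pm1$.

Take $\xi=(\xi_0,-c)$. The kernel of $\xi$ on $E$ is exactly this plane. So $V_0$ has dimension five, and $\alpha^\vee$ acts on it with eigenvalues $1,1,0,-1,-1$. In other words, the component of $\alpha^\vee$ in $SO(V_0)$ is the coroot of a long root, and \eqref{btwo} applies.

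For $H_0=SO_5$ the same argument works with $U=\C^5$, $\alpha=\epsilon_1-\epsilon_2$ and $\xi_0=(1,1)$. Taking $n=5$ and $N=1$ in \eqref{triple} gives the example \eqref{explicit}. One sees its vanishing directly from the proof of Lemma \ref{levi}: the sum of the first two weights minus the third is $(1,-1,0,1,1)$, which lies in the root lattice of $GL_3\times Sp_4\subseteq Sp_{10}$, and the three $Sp_4$-components all equal $(1,1)$.

\medskip
{\bf Case (C)} Here $V$ is the kernel of the contraction $\bigwedge^3\C^{2k}\to\C^{2k}$. It is a faithful symplectic representation of $H=Sp_{2k}$ on which $-1$ acts as $-1$, so \eqref{center} holds. Its weights are
$$
\pm\epsilon_i\pm\epsilon_j\pm\epsilon_l\quad(i<j<l)\ \text{ with multiplicity }1,\qquad \pm\epsilon_i\ \text{ with multiplicity }k-2.
$$
Take $\xi=(1,2,\dots,k-1,0)$. The only roots vanishing on $\xi$ are $\pm\alpha=\pm2\epsilon_k$, and $\alpha^\vee=(0,\dots,0,1)$. The weights of $V$ vanishing on $\xi$ are $\pm\epsilon_k$, together with
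$$
\pm(\epsilon_i+\epsilon_j-\epsilon_{i+j}),\qquad 1\le i<j,\quad i+j\le k-1.
$$
Let $z$ be the number of such pairs $(i,j)$. The pairs with $i=1$ already give $z\ge k-3$. The component of $\alpha^\vee$ in $Sp(V_0)$ is $(1^{k-2},0^z)$. Since $k-2$ is odd and $k-2\le 2(k-3)\le 2z$, equation \eqref{basic} applies. So $Sp_{2k}\subseteq Sp(V)$ does not have transfer.

Dividing by $\pm1$ gives an embedding $PSp_{2k}\subseteq PSp(V)$. This replaces the dual groups by their spin covers and does not change the multiplicities of the coweights just used. Hence this pair does not have transfer either. Its first instance is $PSp_{10}\subseteq PSp_{110}$.

\medskip
{\bf Case (F)} We use the standard decomposition
$$
\mathfrak f_4=\mathfrak{sl}(E)\oplus\mathfrak{sl}(F)\oplus(E\otimes S^2F^*)\oplus(E^*\otimes S^2F),\qquad\dim E=\dim F=3.
$$
Fix a nondegenerate quadratic form on $F$. The centralizer of $SO(F)\simeq PGL_2$ in $\mathfrak f_4$ is $\mathfrak{sl}(E)\oplus E\oplus E^*=\mathfrak g_2$. This gives the subgroup $H=G_2\times PGL_2$, which has trivial center.

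Let $e_i$ and $f_i$ be the weights of $E$ and $F$, so that $\sum e_i=\sum f_i=0$. The roots of $F_4$ are
$$
e_i-e_j,\quad f_i-f_j\quad(i\ne j),\qquad\pm(e_i-f_j-f_l)\quad(j\le l).
$$
Those of $G_2$ are $e_i-e_j$ and $\pm e_i$. Let $\xi$ be the coweight of $H$ on which
$$
(e_1,e_2,e_3)=(1,1,-2),\qquad(f_1,f_2,f_3)=(1,0,-1).
$$
The only roots of $H$ vanishing on $\xi$ are $\pm\alpha=\pm(e_1-e_2)$. The roots of $F_4$ vanishing on $\xi$ are
$$
\pm(e_1-e_2),\qquad\pm(e_1-f_1-f_2),\qquad\pm(e_2-f_1-f_2),\qquad\pm(e_3-2f_3).
$$
With $\delta_i=e_i+f_3$, these are $\pm\delta_1$, $\pm\delta_2$ and $\pm\delta_1\pm\delta_2$. So $Z_{F_4}(\xi)$ has root system $B_2$, and $\alpha=\delta_1-\delta_2$ is long. The coroot of $\alpha$ is the same in $H$ and in $F_4$, since both are computed in $SL(E)$. Thus \eqref{btwo} applies.
\end{proof}

Lemma \ref{fft} applies equally to $(d^m,0^z)$ for any odd $d$. So in each case the triple \eqref{triple} remains a counterexample after multiplication by any odd positive integer.

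\section{Proof of transfer}

We rely on the following three results.

\begin{enumerate}
\item[(W)] \emph{Transfer up to dilation} (\cite[Appendix]{Ki}, deduced there from \cite{KLM}). For any $H\subseteq G$, if $m_H(\lambda,\mu,\nu)\ne0$ then $m_G(N\lambda,N\mu,N\nu)\neq0$ for some $N\geq1$.
\item[(S)] \emph{Saturation} (\cite{KT} and \cite[Theorem 1.1]{O}). For $SL_r$, and for $Spin_{2r}$ with $r\geq2$, suppose that three dominant weights have sum in the root lattice. If some positive multiple of the triple has a nonzero invariant, then so does the triple itself.
\item[(T)] \emph{Trace formula} (\cite{HS}, in type $D_{n+1}$). Let $\pi_1,\pi_2,\pi_3$ be partitions with at most $n$ parts. Let the diagram involution $\sigma$ of $SO_{2n+2}$ act on each $[\pi_i]_{2n+2}$ so as to fix the highest weight vector. Then its trace on the $SO_{2n+2}$-invariants of the tensor product equals the dimension of the space of invariants for the $Sp_{2n}$-modules of highest weights $\pi_1,\pi_2,\pi_3$.
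\end{enumerate}

Since $Q^\vee_H\subseteq Q^\vee_G$, statements (W) and (S) show that
\begin{equation}\label{AD}
\text{every subgroup of $SL_r$ or of $SO_{2r}$ has transfer.}
\end{equation}
(For the torus $SO_2$ there is nothing to prove.)

The next proposition lets us descend from $SO_{2n+2}$ to $SO_{2n+1}$. Restriction statements of this kind were conjectured for all diagram automorphisms by Belkale and Kumar \cite{BK}, who proved them for special linear groups by Schubert calculus. We give a direct argument for the case we need.

\begin{proposition}\label{descend}
Let $\pi_1,\pi_2,\pi_3$ be partitions with at most $n$ parts. If $\bigotimes_i[\pi_i]_{2n+2}$ has a nonzero $SO_{2n+2}$-invariant, then $\bigotimes_i[\pi_i]_{2n+1}$ has a nonzero $SO_{2n+1}$-invariant.
\end{proposition}

\begin{proof}
Let $x_j,y_j$ $(1\le j\le n+1)$ be the raising and lowering Chevalley generators of $\mathfrak{so}_{2n+2}$, numbered so that $\sigma$ exchanges the nodes $n$ and $n+1$. The subalgebra $\mathfrak{so}_{2n+1}$ is generated by $x_j,y_j$ for $j<n$, together with $x_n+x_{n+1}$ and $y_n+y_{n+1}$. Write $M_i=[\pi_i]_{2n+2}$, with highest weight vector $v_i$, and let $p_{ij}$ be the value of $\pi_i$ on the $j$th simple coroot. The modules $M_i$ are self-dual, so by hypothesis $\op{Hom}_{SO_{2n+2}}(M_1\otimes M_2,M_3)\ne0$.

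\medskip
{\bf Step 1} We choose an intertwiner from the canonical basis. Let $\mathcal U$ be the enveloping algebra generated by the $y_j$, and let $v_3^*$ be the coordinate along the highest weight line of $M_3$. To an intertwiner $T$ attach the linear form
$$
\varphi_T(u)=\big\langle v_3^*,\,T(v_1\otimes uv_2)\big\rangle,\qquad u\in\mathcal U.
$$
By the multiplicity formula of \cite{PRV}, the forms $\varphi_T$ are exactly the forms on $\mathcal U$ that are supported in weight $\pi_3-\pi_1-\pi_2$ and vanish on
$$
\mathcal I=\sum_j y_j^{\,p_{1j}+1}\,\mathcal U+\sum_j\mathcal U\,y_j^{\,p_{2j}+1}.
$$

Let $\mathbf B$ be the canonical basis of $\mathcal U$; it consists of weight vectors. We use two of its properties \cite[\S\S14.3--14.4]{Lu}:
\begin{enumerate}
\item[(a)] each subspace $y_j^p\,\mathcal U$ and each subspace $\mathcal U\,y_j^p$ is spanned by a subset of $\mathbf B$;
\item[(b)] since the type is simply laced, every monomial in the $y_j$ is a nonnegative combination of elements of $\mathbf B$.
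\end{enumerate}
By (a), $\mathcal I$ is spanned by a subset of $\mathbf B$. As a nonzero intertwiner exists, some $b\in\mathbf B$ of weight $\pi_3-\pi_1-\pi_2$ lies outside $\mathcal I$. Its coordinate function $b^*$ vanishes on $\mathcal I$. Fix $T$ with $\varphi_T=b^*$.

\medskip
{\bf Step 2} We show that $T$ is nonzero at a point coming from $SO_{2n+1}$. Let $h$ be the height of $\pi_1+\pi_2-\pi_3$, and set
$$
g=\big(\exp(y_1)\exp(y_2)\cdots\exp(y_{n+1})\big)^h.
$$
The generators $y_n$ and $y_{n+1}$ commute, so $\exp(y_n)\exp(y_{n+1})=\exp(y_n+y_{n+1})$. Hence $g\in SO_{2n+1}$.

Expand $g$ as a formal sum of words in the $y_j$. All coefficients are nonnegative, and every word of length $h$ has a positive coefficient. By (b), $b^*$ is nonnegative on every word. It is positive on at least one word of length $h$, because the weight space containing $b$ is spanned by such words. Therefore
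\begin{equation}\label{positive}
\big\langle v_3^*,\,T(v_1\otimes gv_2)\big\rangle>0.
\end{equation}

\medskip
{\bf Step 3} We restrict $T$. The $SO_{2n+1}$-submodule $M_i'\subseteq M_i$ generated by $v_i$ is $[\pi_i]_{2n+1}$. As $v_1\otimes gv_2\in M_1'\otimes M_2'$, inequality \eqref{positive} shows that $v_3^*$ is nonzero on the $SO_{2n+1}$-module $T(M_1'\otimes M_2')$. Simple roots of $SO_{2n+2}$ restrict to simple roots of $SO_{2n+1}$, so $\C v_3$ is a full weight space of $M_3$ for the maximal torus of $SO_{2n+1}$. It follows that $T(M_1'\otimes M_2')$ contains $v_3$, and hence $M_3'$. Since $M_3'$ is self-dual, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
{\bf Step 1} We record two properties of the parity. Let $H\subseteq Sp(V)$ with $\dim V=2n$, and list the weights of $V$ as $\pm\chi_1,\dots,\pm\chi_n$. Define
$$
\varepsilon(\lambda)=|\lambda'| \bmod 2=\sum_j\langle\chi_j,\lambda\rangle\bmod 2.
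$$
The second expression shows that $\varepsilon$ is a homomorphism from the coweight lattice of $T_H$ to $\Z/2$. So $V$ is anomaly-free if and only if $\varepsilon$ vanishes on $Q_H^\vee$.

The first expression shows that $\varepsilon$ is invariant under the Weyl group of $H$. Applying this to the reflection in a root $\alpha$ gives $\langle\alpha,\lambda\rangle\,\varepsilon(\alpha^\vee)=0$ for all $\lambda$. Thus $\varepsilon(\alpha^\vee)\ne0$ forces $\alpha$ to be twice a character of $T_H$. This proves the second sentence of (1).

\medskip
{\bf Step 2} We prove the first sentence of (1). By Lemma \ref{three} it suffices to treat triples. Let $V$ be anomaly-free and $m_H(\lambda,\mu,\nu)\ne0$. Then $\lambda+\mu+\nu\in Q_H^\vee$, so by Step 1,
\begin{equation}\label{even}
|\lambda'|+|\mu'|+|\nu'|\ \text{ is even.}
\end{equation}
By (W), some multiple of $(\lambda',\mu',\nu')$ has an $SO_{2n+1}$-invariant.

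By the Kempf--Ness theorem, some multiple of a triple of dominant weights has an invariant exactly when the three corresponding compact adjoint orbits contain elements with sum zero; see \cite{Ku2}. We therefore have three real skew-symmetric matrices of size $2n+1$, in the orbits of $\lambda',\mu',\nu'$, with sum zero. Append a zero row and column to each. The same theorem now shows that some multiple of
$$
\big((\lambda',0),(\mu',0),(\nu',0)\big)
$$
has an $SO_{2n+2}$-invariant.

By \eqref{even}, the sum of these three weights lies in the root lattice of $D_{n+1}$. So (S) gives an invariant for the undilated triple. Proposition \ref{descend} then gives an $SO_{2n+1}$-invariant for $(\lambda',\mu',\nu')$. That is, $m_{Sp(V)}(\lambda,\mu,\nu)\neq0$.

\medskip
{\bf Step 3} We prove (2) for $Sp(V)$. In both the symplectic and the orthogonal case, the hypothesis of (2) implies that every coweight $\lambda$ of $H$ satisfies
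\begin{equation}\label{length}
\ell(\lambda')\le\tfrac12\big(\dim V-\dim V^{T_H}\big)\le\tfrac13\dim V.
\end{equation}
In view of (1), we need only show that transfer fails when $V$ is anomalous. Choose a root $\alpha$ with $\varepsilon(\alpha^\vee)\ne0$, and a coweight $\xi$ on which only the roots $\pm\alpha$ of $H$ vanish. Let $(\lambda,\mu,\nu)$ be the triple in \eqref{triple}, so that $m_H(\lambda,\mu,\nu)=1$. Its sum is $3\alpha^\vee$, so $|\lambda'|+|\mu'|+|\nu'|$ is odd. By \eqref{length}, $\ell(\lambda')+\ell(\mu')+\ell(\nu')\le2n$. Lemma \ref{fft} with $r=2n+1$ gives $m_{Sp(V)}(\lambda,\mu,\nu)=0$.

\medskip
{\bf Step 4} We prove (2) for the other groups. By \eqref{AD}, only $G=SO(V)$ with $\dim V=2n+1$ remains, and then $G^\vee=Sp_{2n}$. Let $m_H(\lambda,\mu,\nu)\ne0$. Applying \eqref{AD} to $H\subseteq SO(V\oplus\C)$ shows that
$$
I=\big([\lambda']_{2n+2}\otimes[\mu']_{2n+2}\otimes[\nu']_{2n+2}\big)^{SO_{2n+2}}\ne0.
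$$
The involution $\sigma$ is conjugation by the reflection in $O_{2n+2}$ that exchanges the basis vectors of weights $\pm\epsilon_{n+1}$. This reflection fixes the highest weight vectors of the three modules, since they involve only the first $n$ basis vectors. Its action is therefore the one in (T).

By \eqref{length}, $\ell(\lambda')+\ell(\mu')+\ell(\nu')\le 2n+1$. So the reflection acts trivially on $I$, by Lemma \ref{fft} with $r=2n+2$. Now (T) gives $m_G(\lambda,\mu,\nu)=\dim I\ne0$, and Lemma \ref{three} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
If $2k\ge\dim V$, then $k\ge\frac13\dim(V\oplus\C^k)$, so Theorem \ref{pos}(2) gives the orthogonal statement. Adding trivial summands does not change the anomaly. So the symplectic statement follows from part (1) in one direction, and from part (2) with $k$ large in the other.
\end{proof}

\section{The bound one third is sharp}

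An anomalous representation can have transfer, as $H=G=Sp(V)$ shows. In fact the constant in Theorem \ref{pos}(2) cannot be lowered.

\begin{proposition}
Let $H=SL_2$ act on $V=(\C^2)^{\oplus m}\oplus\C^{2z}$, trivially on the last summand, with $m$ odd. Then $V$ is anomalous, and $H\subseteq Sp(V)$ has transfer if and only if $\dim V^{T_H}<\frac13\dim V$.
\end{proposition}

\begin{proof}
The coroot $\alpha^\vee$ has $(\alpha^\vee)'=\omega=(1^m,0^z)$, so $V$ is anomalous. The stated inequality reads $m>2z$, and it is necessary by \eqref{basic}.

Assume $m>2z$, and put $n=m+z$. For integers $a,b,c\ge0$, we have $m_H(a\alpha^\vee,b\alpha^\vee,c\alpha^\vee)\ne0$ exactly when $a,b,c$ satisfy the triangle inequalities. If $a+b+c$ is even, such a triple is a sum of permutations of $(1,1,0)$. If $a+b+c$ is odd, it is $(1,1,1)$ plus such a sum. Triples of dominant weights with a nonzero invariant form a semigroup, and all representations of $SO_{2n+1}$ are self-dual. So it suffices to find an invariant for $(\omega,\omega,\omega)$.

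We have $V_{Sp(V)}(\omega)=\bigwedge^m\C^{2n+1}$. Write $2n+1-m=2j$; the assumption $m>2z$ gives $j\le m$. Contracting $m-j$ pairs of indices and wedging the rest defines an equivariant map
$$
\textstyle\bigwedge^m\C^{2n+1}\otimes\bigwedge^m\C^{2n+1}\longrightarrow\bigwedge^{2j}\C^{2n+1}\simeq\bigwedge^m\C^{2n+1}.
$$
In an orthonormal basis, it is nonzero on $e_A\otimes e_B$ whenever $|A\cap B|=m-j$. Such subsets $A,B$ exist because $m+j\le2n+1$. This gives the required invariant, and Lemma \ref{three} finishes the proof.
\end{proof}

\end{document}
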